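\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\les}{\lesssim}
\newcommand{\pr}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\go}{\rightsquigarrow}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Blow-up for a singular transport equation]{Blow-up in a critical class for the 2D Euler equation with a Riesz transform term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the singular transport equation $\pr_t\omega+u\cdot\nabla\omega=M\omega+g$ in the plane, where $u$ is the velocity with vorticity $\omega$ and $M$ is any non-scalar second order Riesz transform. We construct a solution which starts from rest, is smooth up to a finite time, and becomes unbounded at that time. The source $g$ stays continuous in the Wiener algebra, hence in the critical space $B^0_{\infty,1}$, up to and including the blow-up time. When $M=0$ no such source can produce a singularity. In particular, linear friction in one component of the velocity destroys the global regularity of the forced Euler equation in this class.
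\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the growth of solutions of the transport equation
\begin{equation}\label{main}
\pr_t\omega+u\cdot\nabla\omega=M\omega+g,\qquad u=u[\omega]:=\nabla^\perp\Delta^{-1}\omega,\qquad \omega(0,x)=0,
\end{equation}
in $\R^2$. Here $M$ is the Calder\'on--Zygmund operator with symbol $m(\xi)=q(\xi)/|\xi|^2$, and $q$ is a real quadratic form. Equation \eqref{main} is the curl of
\[
\pr_tu+u\cdot\nabla u+\nabla p=Lu+f,\qquad \operatorname{div}u=0,
\]
with $L$ a constant matrix and $q(\xi)=\xi^\perp\cdot L\xi^\perp$. A typical example is the friction $Lu=(-u_1,0)$.

Consider first the case $M=0$. The maximum principle bounds $\omega$. The Lipschitz norm of $u$ is controlled by Vishik's estimate \cite{V}, see also \cite{HK},
\begin{equation}\label{vishik}
\|\omega(t)\|_{B^0_{\infty,1}}\le C\Big(1+\int_0^t\|\nabla u\|_{L^\infty}\Big)\int_0^t\|g\|_{B^0_{\infty,1}}.
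\end{equation}
The factor in parentheses plays the role of the logarithm of the distortion of the flow, and it appears to the first power. Since $\|\nabla u\|_{L^\infty}\les\|\omega\|_{B^0_{\infty,1}}+\|\omega\|_{L^2}$, Gronwall's lemma excludes blow-up. The same argument applies when $M$ is a multiple of the identity.

For other $M$ the question is how many logarithms are lost. Each application of $M$ costs one in $L^1$ or $L^\infty$, and the Duhamel series applies $M$ infinitely often. Klainerman and Rodnianski \cite{KR} showed that these losses need not accumulate. For the equation $\pr_tu-aMu=g$, with a small coefficient $a$ of borderline Besov regularity, they proved an $L^1$ estimate with a single logarithm. They suggested that their method could be useful for $L^1$ and $L^\infty$ bounds in other singular transport equations. For \eqref{main}, a one-logarithm bound like \eqref{vishik} would give global regularity.

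Elgindi \cite{E1} showed that the losses do accumulate in linear equations with a prescribed coefficient or drift which is merely bounded. In \eqref{main} the drift cannot be prescribed, and global regularity is a known open problem, see \cite{EM,ES}. It holds if any fractional dissipation is added \cite{CV}. Elgindi and Masmoudi \cite{EM} and Elgindi and Shikh Khalil \cite{ES} proved ill-posedness in $L^\infty$, a space on which $M$ is unbounded. On $B^0_{\infty,1}\cap L^p$, $1<p<\infty$, the operator $M$ is bounded, and it does not affect the local theory of the Euler equation \cite{PP}. As far as we know, no finite time singularity has been found for \eqref{main} in a class of this kind.

We construct one. The solution is a sum of layers at widely separated scales. Each layer sees the larger ones only through a linear velocity field, which will mostly be a pure strain $\frac12h'(t)(x_1,-x_2)$. Suppose that $h$ travels several times between the levels $V$ and $-V$. While $|h|\ge V$, a vorticity of size about $e^{-V}$ is enough to shear a small layer by an amount of order one, measured in Lagrangian coordinates. Alternating such shears with the action of $M$ multiplies the amplitude of the layer by an arbitrarily high power of $V$. Thus the logarithms accumulate, at almost no cost in $g$.

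The amplified layers must then be made to produce a longer excursion of $h$, without disturbing the one that amplifies them. We use them in pairs of opposite sign, which cancel until an exponentially small rotation separates them. A separated pair produces a pure strain, and many pairs together modify $h$ according to a Goursat problem of Liouville type. This allows us to replace $V$ by $V^{40}$ in a fixed fraction of the remaining time, and to iterate.

We write $f(x)=\int\hat f(\xi)e^{ix\cdot\xi}d\xi$ and denote by $\W$ the Wiener algebra, with norm
\[
\|f\|=\int|\hat f(\xi)|\,d\xi .
\]
It embeds in $B^0_{\infty,1}$, and $M$ is bounded on it.

\begin{theorem}[Main Theorem]\label{thm}
Assume that $q$ is not a multiple of $|\xi|^2$. There exist $T_*\in(0,1]$ and real functions $\omega,g\in C^\infty([0,T_*);\mathcal S(\R^2))$ satisfying \eqref{main}, such that $g$ extends to an element of $C([0,T_*];\W\cap L^1)$ and
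\[
\limsup_{t\to T_*}\|\omega(t)\|_{L^\infty}=\infty,\qquad \int_0^{T_*}\|\nabla u(t)\|_{L^\infty}\,dt=\infty .
\]
\end{theorem}

\begin{remark}
Together with \eqref{vishik} this gives a dichotomy. Sources in $C_t(\W\cap L^1)$ can produce a singularity if and only if $L+L^T$ is not a multiple of the identity. The strength and the sign of $L$ play no role. Restricting to $[0,T]$ with $T<T_*$, we also see that for Schwartz solutions $\|\omega\|_{L^\infty}$ is not bounded by any function of $\sup_t\|g\|_{\W\cap L^1}$.
\end{remark}

\begin{remark}
The theorem does not settle the problem with $g=0$ and smooth initial data. We use the source at all scales, and we obtain no H\"older bound on it as $t\to T_*$. The theorem does rule out any proof of global regularity which, like the proof of \eqref{vishik}, uses only the critical norm and tolerates a source.
\end{remark}

Several ideas come from earlier work. Superposition of separated scales was used for the Euler equation by Bourgain and Li \cite{BL}. Blow-up by layers, with errors absorbed in a force that stays in a well-posedness class, is the strategy of C\'ordoba and Mart\'inez-Zoroa \cite{CM} in three dimensions. A continuum of scales coupled through the strain at the origin appears in \cite{E2,ES}. Plane waves on linear flows are classical \cite{CC}, and our cheap shears are an instance of the Orr mechanism \cite{O}. The alternation of a singular integral with rough bounded factors is the source of growth in \cite{E1}. The proof below is self-contained.

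\section{Preliminary results}

After a rotation we may assume that
\[
m(\xi)=\alpha+\beta\,\xi_2^2/|\xi|^2,\qquad\beta>0 .
\]
Let $\xi^\perp=(-\xi_2,\xi_1)$ and
\[
N(\xi)=\frac{\xi^\perp\otimes\xi}{|\xi|^2},\quad H=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\quad p(\xi)=\log\Big|\frac{\xi_1}{\xi_2}\Big|,\quad \mu(s)=\alpha+\frac{\beta}{1+e^{-2s}} .
\]
Then
\[
\nabla u[w](0)=\int N(\xi)\hat w(\xi)\,d\xi,\qquad N(\xi)^T\xi=0,\qquad m(e^{-hH}\xi)=\mu(h-p(\xi)).
\]
For a matrix $A$ put $\curl A=A_{21}-A_{12}$, so that $\curl N(\xi)=1$. For a periodic function, $\|F\|$ is the sum of the moduli of its Fourier coefficients. The norm $\|\cdot\|$ is submultiplicative and invariant under affine changes of variables.

\subsection{Layers}
A \emph{background} is a smooth map $A$ from $[0,T]$, $T\le1$, to the real traceless matrices. A \emph{layer} is a real function $w(t,x)$ with $\hat w\in C_c^\infty([0,T]\times(\R^2\setminus0))$. Its \emph{response} is $\nabla u[w](t,0)$, and its \emph{force over $A$} is
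\[
\FF_A(w)=\pr_tw+\big(Ax+u[w]-u[w](t,0)\big)\cdot\nabla w-Mw .
\]
Fix a starting time $t_0$. We write $A\go B$ \emph{at cost $c$} if some layer $w$, vanishing for $t\le t_0$, has response $B-A$ and $\sup_t\|\FF_A(w)\|<c$.

\begin{lemma}\label{nest}
Let $w_1,w_2$ be layers, let $B-A$ be the response of $w_1$, and let $w_\rho=w_1+w_2(t,x/\rho)$. The response of $w_\rho$ is the sum of the two responses. As $\rho\to0$,
\[
\FF_A(w_\rho)=\FF_A(w_1)+\FF_B(w_2)(t,x/\rho)+O(\rho)\quad\text{in }C([0,T];\W\cap L^1).
\]
Moreover $u[w_\rho](t,0)=u[w_1](t,0)+O(\rho)$ and $\liminf_{\rho\to0}\|w_\rho(t)\|_{L^\infty}\ge\|w_1(t)\|_{L^\infty}$. In particular the relation $\go$ is transitive, and costs add.
\end{lemma}

\begin{proof}
With $u_i=u[w_i]$ we have $u[w_\rho]=u_1+\rho u_2(x/\rho)$. The error in the force is
\[
\rho\big(u_2(x/\rho)-u_2(0)\big)\cdot\nabla w_1+\rho^{-1}\big(u_1(x)-u_1(0)-\nabla u_1(0)x\big)\cdot(\nabla w_2)(x/\rho).
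\]
In the variable $z=x/\rho$ the second term is $\rho\int_0^1(1-\theta)\nabla^2u_1(\theta\rho z)[z,z]\,d\theta\cdot\nabla w_2(z)$. Hence both terms are $O(\rho)$. Finally $w_\rho\to w_1$ at every $x\ne0$.
\end{proof}

\begin{lemma}\label{direct}
If the background $E$ vanishes for $t\le t_0$, then $A\go A+E$ at any cost larger than $C(1+\|A\|_{C^0}+\|E\|_{C^0})\|E\|_{C^1}$.
\end{lemma}

\begin{proof}
The matrices $N(\xi)$ span the traceless matrices. So there are three time independent layers $\phi_i$ whose responses form a basis. Take $w=\sum E_i(t)\phi_i$, where $E_i$ are the coordinates of $E$ in this basis.
\end{proof}

Let $\Psi\in SL_2(\R)$ and $w=f\circ\Psi^{-1}$. Since $(\Psi^{-T}\xi)^\perp=\Psi\xi^\perp$, the velocity $u[w]$, expressed in the coordinates $y=\Psi^{-1}x$, is the field $u_\Psi[f]$ with Fourier transform $-i\xi^\perp|\Psi^{-T}\xi|^{-2}\hat f$. The next lemma says that it is bounded independently of $\Psi$, and that a strongly distorted layer acts as a plane wave.

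\begin{lemma}\label{frame}
Suppose that $\hat f$ is supported in $\frac12\le|\xi|\le Z$ and $|\hat f|\le Z$. Let $w=f\circ\Psi^{-1}$ and $\eta=\Psi^{-T}e_2$. Then
\begin{align}
\|u_\Psi[f]\|+|\Psi^{-1}\,\nabla u[w](0)\,\Psi|&\les Z^3,\label{fr1}\\
\|Mw-m(\eta)w\|+|\nabla u[w](0)-f(0)N(\eta)|&\les Z^3/|\eta|.\label{fr2}
\end{align}
\end{lemma}

\begin{proof}
The ellipse $\{|\Psi^{-T}\xi|\le1\}$ has area $\pi$, so $\int_{S^1}|\Psi^{-T}\theta|^{-2}d\theta=2\pi$. Since $\Psi^{-1}N(\Psi^{-T}\xi)\Psi=|\Psi^{-T}\xi|^{-2}\xi^\perp\otimes\xi$, polar coordinates give \eqref{fr1}. The sine of the angle between $\Psi^{-T}\xi$ and $\eta$ is at most $|\xi|/(|\Psi^{-T}\xi||\eta|)$. Both $m$ and $N$ are smooth, even and homogeneous of degree zero, so \eqref{fr2} follows by Cauchy--Schwarz on $S^1$.
\end{proof}

\subsection{Tours}
We fix $k=4000$ and a small $\ep_0>0$, depending only on $M$. Constants $c,C$ and implicit constants depend only on $M$ and $k$. The parameter $V$ is always large in terms of these constants and of $\ep_0$, and
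\[
K=V^{1/10}.
\]

\begin{definition}
Let $\tau\ge K^{-1/8}$. A function $h\in C^\infty([0,T])$ with $\|h'\|_{C^2}\le e^K$ is a \emph{$(V,\tau)$-tour} on $[t_0,T]$ if $T-t_0\le\ep_0$ and $[t_0,T]$ is divided into consecutive intervals $P_1,I_1,P_2,\dots,I_{3k+1},P_{3k+2}$ with the following properties.
\begin{enumerate}
\item[(T1)] $|P_j|\ge\tau$, $|P_{3k+2}|=\tau$ and $|I_j|\le\ep_0\tau$.
\item[(T2)] For $0\le i<k$ we have $h\ge V$ on $P_{3i+1}$, $h\le-V$ on $P_{3i+2}$ and $|h|\le K^{1/4}$ on $P_{3i+3}$. The set $\{t\in I_{3i+1}:|h|\le K^2\}$ has measure at most $K^{-7}$.
\item[(T3)] $h\ge V$ on $P_{3k+1}$, and $|h-V/2|+\tau|h'|\le K^{1/4}$ on $P_{3k+2}$.
\end{enumerate}
\end{definition}

Until Section \ref{end} we fix a tour $h$, take its $t_0$ as the starting time, and let $t_1$ be the midpoint of $P_{3k+1}$.

A function of $t$ is \emph{tame} if its $C^2$ norm is at most $e^{CK}$. All cut-off functions of $t$ are chosen tame. If $E$ is tame and $|E|\le\ep\le1$, then $\|E\|_{C^1}\le\ep^{1/2}e^{CK}$ by interpolation. If in addition $E$ vanishes for $t\le t_0$, $A$ is tame and $0<|\delta|\le1$, Lemma \ref{direct} gives
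\begin{equation}\label{corr}
A\go A+\delta E\quad\text{at cost }|\delta|\,\ep^{1/2}e^{CK}.
\end{equation}

\subsection{Linear amplification}
Let $\OO$ be the space of smooth functions with $F(y+\pi e_1)=F(y+\pi e_2)=-F(y)$. Both entries of their frequencies are odd. A function of $y$ is \emph{tame} if each of its derivatives is bounded by $e^{CK}$, with $C$ depending also on the order. For tame $F\in\OO$ and smooth bounded $\Theta$,
\begin{equation}\label{mult}
\|\Theta(p(D))F\|_{L^\infty}\les K^2\|\Theta\|_{C^4([-K^2/2,K^2/2])}\|F\|_{L^\infty}+e^{-K}\|\Theta\|_{L^\infty}.
\end{equation}
To see this, decompose dyadically in $\xi_1$ and in $\xi_2$. There are $O(K^2)$ blocks with $|\xi|\le e^{CK}$. After rescaling the two variables, each has a kernel whose $L^1$ norm is bounded by the $C^4$ norm of $\Theta$. For large $C$ the other blocks of $F$ have total Wiener norm at most $e^{-K}$.

\begin{proposition}\label{amp}
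There are real trigonometric polynomials $F(t,\cdot)\in\OO$ and $v(t,\cdot)$, smooth in $t\le t_1$ and vanishing for $t\le t_0$, with degree at most $e^{CK}$ and tame coefficients, such that:
\begin{enumerate}
\item[(i)] At each time, either $v=0$, or $h\ge V$ and $v=(0,\gamma(t,y_1))$, or $h\le-V$ and $v=(\gamma(t,y_2),0)$. The function $\gamma$ has mean zero.
\item[(ii)] $\|\pr_tF+(v-v(t,0))\cdot\nabla F-\mu(h-p(D))F\|\le K^{1-k/2}$.
\item[(iii)] $F(t_1,0)=1$. On $[t_1-\tau/4,t_1]$ we have $v=0$ and $\pr_tF=m(e_2)F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0\le\zeta(t)\le1$ be supported in those $P_j$ on which $|h|\ge V$, and equal to $1$ on their middle halves. Put
\[
m_t=(1-\zeta)\mu(h-p(\xi))+\zeta\mu(\pm\infty),
\]
where $\pm$ is the sign of $h$. On the frequencies of $\OO$ this differs from $\mu(h-p(\xi))$ by $O(e^{-2V}|\xi|^2)$. Let $s_i$ be the left end of the middle half of $P_{3i+1}$. We solve
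\[
\pr_tF+v\cdot\nabla F=m_t(D)F,\qquad F(s_0)=\cos y_1\cos y_2 .
\]
For $i<k$ we take $v=\psi'(t)(0,\gamma_1(y_1))$ on the middle half of $P_{3i+1}$, and $v=\psi'(t)(\gamma_2(y_2),0)$ on the middle half of $P_{3i+2}$. Here $\psi$ rises from $0$ to $1$ inside each of these intervals, and the tame $\pi$-periodic functions $\gamma_j$ depend on $i$. Elsewhere $v=0$. Since $m_t$ is a scalar whenever $v\ne0$,
\[
F(s_{i+1})=U_2S_2U_1S_1F(s_i),\qquad U_j=\Theta_j(p(D)).
\]
Here $S_1F=F(y_1,y_2-\gamma_1(y_1))$ and $S_2F=F(y_1-\gamma_2(y_2),y_2)$. The symbol $\Theta_1$ is $\exp\int m_t\,dt$, taken from $s_i$ to the midpoint of $P_{3i+2}$, and $\Theta_2$ is the same from there to $s_{i+1}$. All four operators preserve $\OO$ and tameness.

Suppose that $F=F(s_i)$ is tame and $G=\|F\|_{L^\infty}=|F(y^*)|\ge1$. We claim that $\gamma_1,\gamma_2$ can be chosen so that
\begin{equation}\label{gain}
\|F(s_{i+1})\|_{L^\infty}\ge K^{1/2}G .
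\end{equation}

\emph{Step 1. Shears act as multiplications on average.} Let $b_j(y_j)$ be real, tame and $\pi$-periodic, with $|b_j|\le1$. Let $\sigma_0$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Take
\[
\gamma_j=\pi\sigma_0\big(K^5(\theta_j-b_j)\big),
\]
with $\theta_1,\theta_2$ independent and uniform in $[-1,1]$. A shift by $\pi$ changes the sign of any $F_1\in\OO$. Hence the mean of $S_jF_1$ is $b_jF_1+O(K^{-5}\|F_1\|_{L^\infty})$. By (T2), $\Theta_1=c_1+O(K^{-7})$ in $C^4([-K^2/2,K^2/2])$, with $c_1$ a constant comparable to $1$. Applying \eqref{mult} twice, we find that the mean of $F(s_{i+1})$ is
\begin{equation}\label{mean}
c_1U_2(b_1b_2F)+O(G)\quad\text{in }L^\infty.
\end{equation}

\emph{Step 2. Choice of the factors.} Let $\kappa=\frac12K^{-1/4}$. Let $\ell=CK$, with $C\ge1$ so large that $\ell^2\|\nabla F\|\le e^\ell$. Summing over $e^\ell\le n\le e^{2\ell}$, put
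\[
\tilde b_1=\sum n^{-1+i\kappa}\cos2n(y_1-y_1^*),\qquad \tilde b_2=\sum n^{-1-i\kappa}\cos2n(y_2-y_2^*).
\]
These functions are $O(1/\kappa)$. Indeed, let $d$ be the distance from $y_j-y_j^*$ to $\pi\mathbb Z$. The terms with $n>1/d$ sum to $O(1)$, by partial summation. In the other terms the cosine may be replaced by $1$ with total error $O(1)$, and sums of $n^{-1\pm i\kappa}$ over intervals are $O(1/\kappa)$.

For $n,n'\ge e^\ell$ we have $\Theta_2(p(\xi+(\pm2n,\pm2n')))=\Theta_2(\log(n/n'))+O(e^{-\ell}|\xi|)$. Replacing the sums by integrals in $\log n$ and $\log n'$, we get
\[
U_2(\tilde b_1\tilde b_2F)(y^*)=F(y^*)\,\mathcal I+O(G),\qquad \mathcal I=\int_{-\ell}^{\ell}(\ell-|s|)e^{i\kappa s}\Theta_2(s)\,ds .
\]
The function $\Theta_2$ is comparable to $1$, and
\[
-\Theta_2'(s)=\Theta_2(s)\int(1-\zeta)\mu'(h(t)-s)\,dt\ge0 .
\]
Integrating by parts, twice in the term containing $\operatorname{sgn}s$, gives
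\[
\mathcal I=\frac i\kappa\int_{-\ell}^{\ell}(\ell-|s|)e^{i\kappa s}\Theta_2'(s)\,ds+O(\kappa^{-2}).
\]
The times in $P_{3i+3}$ give $-\Theta_2'$ a mass of at least $c\tau$ on $|s|\le1/\kappa$, where $\cos\kappa s\ge\frac12$. Since $\mu'(s)\les e^{-2|s|}$, its mass on $1/\kappa\le|s|\le\ell$ is $O(\ep_0\tau+e^{-K^{1/4}})$. Thus $|\mathcal I|\ge c\tau\ell/\kappa$ if $\ep_0$ is small.

Now take for $b_j$ the real or the imaginary part of $c\kappa\tilde b_j$. For one of the four choices, \eqref{mean} has modulus at least $c\tau\ell\kappa G-CG\ge K^{1/2}G$ at $y^*$. So \eqref{gain} holds for some $\theta_1,\theta_2$.

\emph{Step 3. Normalization.} After $k$ cycles, $|F(t_1,y^*)|\ge cK^{k/2}$ at some point $y^*$. Divide $F$ by $F(t_1,y^*)$, and multiply it by a cut-off which rises from $0$ to $1$ in $(t_0,s_0)$. The cut-off creates an error $O(\tau^{-1}K^{-k/2})$ in the equation. Translate $F$ and $v$ by the trajectory of $v$ which ends at $y^*$. This replaces the drift by $v-v(t,0)$, so the mean of $v$ may be subtracted. Finally, discard the frequencies of $F$ and $v$ above $e^{CK}$ and replace $m_t$ by $\mu(h-p(\xi))$. For large $C$ these two changes create errors $O(e^{-K})$.
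\end{proof}

\section{Proof of the main theorem}

The theorem will follow by iterating the next statement.

\begin{proposition}\label{step}
Let $h$ be a $(V,\tau)$-tour on $[t_0,T]$. There are a $(V^{40},c\tau)$-tour $\tilde h$ on an interval $[\tilde t_0,\tilde T]\subset P_{3k+2}$, a background $B$ and a time $t_b\in(t_0,\tilde t_0)$ such that $\curl B(t_b)\ge K$ and, on $[0,\tilde T]$,
\[
h'H\go B\go\tilde h'H,\qquad\text{each at cost }1/V .
\]
\end{proposition}

\subsection{Pairs of waves}
We say that a smooth $\eta:[t_1,T]\to\R^2$ is \emph{carried by $A$} if $\eta=e^{h/2}e_2$ near $t_1$, the function $\eta'/|\eta|$ is tame, and
\[
|\eta|\ge e^{K^3},\qquad|\eta'+A^T\eta|\le e^{-K^3}|\eta| .
\]
We then put
\[
a_\eta(t)=\exp\int_{t_1}^tm(\eta),\qquad \NN_\eta=a_\eta N(\eta).
\]
This is the velocity gradient of a plane wave of unit initial amplitude. Pairs of such waves are available at a cost far below their amplitude.

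\begin{lemma}\label{pair}
Let $A$ be a tame background, equal to $h'H$ on a neighborhood of $[0,t_1]$, and let $|\delta|\le e^{-K^2}$. Suppose that $\eta_1$ is carried by $A$ and $\eta_2$ is carried by $A+\delta\NN_{\eta_1}$. Let $B=A+\delta(\NN_{\eta_1}-\NN_{\eta_2})$ for $t\ge t_1$, and $B=A$ for $t\le t_1$. Then $A\go B$ and $B\go A$, each at cost
\[
|\delta|K^{2-k/2}+e^{-K^3/4}.
\]
\end{lemma}

\begin{proof}
Since $N(\eta)^T\eta=0$, the covector $\eta_2$ is carried by $B$, and $\eta_1$ is carried by $B+\delta\NN_{\eta_2}$. So the second assertion follows from the first.

\emph{Step 1. Localization.} Take $F,v$ from Proposition \ref{amp}. Fix a real Schwartz function $\chi$ with $\chi(0)=1$ and $\hat\chi$ supported in $|\xi|<\frac12$. For $t\le t_1$ let $f=\chi(y/\Lambda)F$, with $\Lambda$ chosen below.

When $v=(0,\gamma(t,y_1))$, let $\Gamma$ be the primitive of $\gamma$ with mean zero, and put
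\[
\Phi(t,z)=\Gamma(t,z_1)\chi(z/\Lambda^2),\qquad w_c=\Delta\big[\Phi(t,e^{-h/2}x)\big]=e^{-h}(\Delta\Phi)(t,e^{-h/2}x).
\]
In the coordinates $y=e^{-hH}x$, the velocity of $w_c$ is $\tilde v=\nabla^\perp_y[\Phi(t,y_1,e^{-h}y_2)]$. For horizontal shears we define $w_c$ symmetrically, and at all other times $w_c=0$.

On $\{|\xi_1|,|\xi_2|\ge\frac12\}$ the gradient of $\mu(h-p(\xi))$ is bounded uniformly in $h$. Also
\[
\big\|\big(\chi(y_1/\Lambda^2,e^{-h}y_2/\Lambda^2)-1\big)\chi(y/\Lambda)\big\|\les1/\Lambda\quad\text{for }h\ge0 .
\]
Therefore the cut-offs change the expression in Proposition \ref{amp}(ii), multiplied by $\chi(y/\Lambda)$, by $O(e^{CK}/\Lambda)$. With $\Lambda=e^{C'K}$ and $C'$ large, we obtain
\begin{equation}\label{lin}
\|\pr_tf+(\tilde v-\tilde v(t,0))\cdot\nabla f-\mu(h-p(D))f\|\les K^{1-k/2}.
\end{equation}
Lemma \ref{frame} applies to $f$ with $Z=e^{CK}$, and $\|\nabla f\|+\|y\otimes\nabla f\|\le e^{CK}$.

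Let $Q_0$ be the response of $f\circ e^{-hH}$. On $[t_1-\tau/4,t_1]$ it differs from $f(t,0)N(e_2)$ by at most $e^{-V/3}$, by \eqref{fr2}. Join these two matrices with a cut-off, so that the result $Q$ equals $Q_0$ for $t\le t_1-\tau/4$ and $f(t,0)N(e_2)$ on $[t_1-\tau/8,t_1]$. Then $Q$ is tame. By \eqref{fr1} and the identity $e^{-hH}N(e_2)e^{hH}=e^{-h}N(e_2)$,
\begin{equation}\label{Q}
|e^{-hH}Qe^{hH}|\le e^{CK}.
\end{equation}
Let $Q_j$ be $Q$ for $t\le t_1$ and $\NN_{\eta_j}$ for $t\ge t_1$. It is smooth by Proposition \ref{amp}(iii). We prove
\[
A\go A+\delta Q_1\go A+\delta Q_1-\delta Q_2=B .
\]

\emph{Step 2. The first layer.} For $t\ge t_1$ put $d=\eta_1'+A^T\eta_1$ and
\[
E^T=-\frac{d\otimes\eta_1}{|\eta_1|^2}+\frac{(d\cdot\eta_1)\,\eta_1^\perp\otimes\eta_1^\perp}{|\eta_1|^4},
\]
and put $E=0$ for $t\le t_1$. Then $E$ is traceless, tame and $O(e^{-K^3})$, and $\eta_1'=-(A+E)^T\eta_1$. By \eqref{corr} we may add $E$ to the background and remove it afterwards, at cost $e^{-K^3/3}$.

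Solve $\Psi'=(A+E)\Psi$ with $\Psi=e^{hH}$ for $t\le t_1$. Then $\Psi^{-T}e_2=\eta_1$ for $t\ge t_1$. Extend $f$ by $f(t)=a_{\eta_1}(t)f(t_1)$, and let
\[
w=\delta f\circ\Psi^{-1}+w_c .
\]
The force of $w$ over $A+E$ consists of the following terms.
\begin{itemize}
\item The terms in which $\delta f$ is differentiated in time, transported by the background and by $w_c$, or acted on by $M$. Together they are $O(|\delta|K^{1-k/2})$, by \eqref{lin} for $t\le t_1$ and by \eqref{fr2} for $t\ge t_1$.
\item The self-interaction of $\delta f$. It is $O(\delta^2e^{CK})$, by \eqref{fr1}.
\item The force of $w_c$ alone. It is $O(e^{CK-V})$, as one sees in the variable $e^{-|h|/2}x$.
\item The transport of $w_c$ by $\delta f$. It is $O(e^{CK-V})$, by \eqref{fr1} in the variable $y$.
\end{itemize}
The response of $w$ is tame. By \eqref{fr2} it differs from $\delta Q_1$ by $O(e^{CK-K^3})$, and we remove the difference by \eqref{corr}.

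\emph{Step 3. The second layer.} Repeat Step 2 with $-\delta$, $\eta_2$ and the background $A+\delta Q_1$. The only change is that for $t\le t_1$ we define the frame by
\[
\Psi'=(h'H+\psi\,\delta Q)\Psi,
\]
where $\psi$ rises from $0$ to $1$ inside $(t_1-\tau/8,t_1)$. Thus $\Psi=e^{hH}$ up to $t_1-\tau/8$, and there we use \eqref{lin}. On $[t_1-\tau/8,t_1]$ we still have $\Psi^{-T}e_2=e^{h/2}e_2$ and $\Psi^{-1}N(e_2)\Psi=e^{-h}N(e_2)$, and there we use \eqref{fr2}. The force has one new term, $-\delta^2(1-\psi)(\Psi^{-1}Q\Psi y)\cdot\nabla f$. By \eqref{Q} and the last identity, it is $O(\delta^2e^{CK})$.
\end{proof}

\subsection{Dipoles}
Let $t_2=t_1+\tau/8$. A \emph{path} is a smooth function $z$ on $[0,T]$ such that $z'$ is tame and $z=h$ on $[0,t_2]$. For $|p-V/2|\le V/10$ define
\begin{equation}\label{etap}
\eta^p=\big(\psi\,e^{p-z/2},\,e^{z/2}\big),
\end{equation}
where $\psi$ rises from $0$ to $1$ inside $(t_1,t_2)$. This covector is carried by $z'H$. Indeed, the relative error in its equation is at most $|\psi'|e^{p-V}$. Also $|\eta^p|\ge e^{V/2}$ before $t_2$, and $|\eta^p|\ge e^{p/2}$ after $t_2$.

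A \emph{switch} is a cut-off $\vartheta$ supported in $t>t_2$. It rises from $0$ to $1$ on one \emph{transition interval}, may return to $0$ on a second one, and is constant elsewhere. Put
\[
D_p[z](t)=2\vartheta(t)\sech(z(t)-p)\exp\int_{t_1}^t\mu(z-p).
\]
The map $z\mapsto D_p[z]$ is bounded and Lipschitz on $C([0,T])$. So, given a path $z_0$, the problem
\begin{equation}\label{gour}
\pr_s\pr_tz=\sum_{i=1}^nc_iD_{p_i}[z(s,\cdot)],\qquad z(0,\cdot)=z_0,\qquad z(s,t)=h(t)\ \text{ for }t\le t_2,
\end{equation}
has a unique solution for $s\ge0$, and this solution is smooth.

\begin{lemma}\label{dip}
Assume $n\le V^2$ and $\sigma\sum|c_i|\le V^{170}$. Assume also that $|z(s,t)-p_i|\ge K^4$ for all $i$, all $s\le\sigma$ and all $t$ in the transition intervals. Then $z(\sigma,\cdot)$ is a path, and $z_0'H\go\pr_tz(\sigma,\cdot)H$ at cost $V^{-10}$.
\end{lemma}

\begin{proof}
First let $z$ be a single path with $|z-p|\ge K^4/2$ on the transition intervals, and let $|\delta|\le e^{-K^2}$. We claim that
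\begin{equation}\label{one}
z'H\go(z'+\delta D_p[z])H\quad\text{at cost }2|\delta|K^{2-k/2}+e^{-K^3/4}.
\end{equation}
Let $\eta_1=\eta^p$ and $\bar\eta=\pm(e^{p-z/2},-e^{z/2})$. For $t\ge t_2$,
\[
m(\bar\eta)=m(\eta_1)=\mu(z-p),\qquad N(\bar\eta)-N(\eta_1)=2\sech(z-p)H .
\]
On each transition interval $\bar\eta=\varsigma\eta_1+O(e^{-K^4/2}|\eta_1|)$ for a sign $\varsigma$. Choose the sign of $\bar\eta$ so that $\varsigma=1$ on the first one. Let $\eta_2=\lambda\eta_1+\vartheta\bar\eta$, where $\lambda=1$ for $t\le t_2$ and
\[
\lambda'=-\varsigma\vartheta'+\delta\vartheta a_{\eta_1}\frac{\eta_1^\perp\cdot\bar\eta}{|\eta_1|^2}.
\]
For $t\ge t_2$ this gives
\[
\eta_2'+(z'H-\delta\NN_{\eta_1})^T\eta_2=\vartheta'(\bar\eta-\varsigma\eta_1).
\]
Up to a relative error $O(e^{-K^2})$, we have $\eta_2=\bar\eta$ where $\vartheta=1$, and $\eta_2=\pm\eta_1$ elsewhere. So $\eta_2$ is carried by $z'H-\delta\NN_{\eta_1}$, and
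\[
\NN_{\eta_2}-\NN_{\eta_1}=D_p[z]H+O(e^{-K^2}),
\]
with a tame error. Lemma \ref{pair}, applied with $-\delta$, and \eqref{corr} now give \eqref{one}.

Next, $\pr_tz=z_0'+\int_0^s\sum c_iD_{p_i}[z]$. The first $j$ derivatives of $D_p[z]$ in $t$ involve only the first $j$ derivatives of $z$. Hence $\pr_tz$, $\pr_t^2z$ and $\pr_t^3z$ are successively bounded by $e^{CK}$, uniformly in $s$.

Divide $[0,\sigma]$ into $J=\lceil V^{170}e^{K^2}\rceil$ equal steps. In the step starting at $s$, apply \eqref{one} successively for $i=1,\dots,n$, with $\delta=c_i\sigma/J$. The intermediate paths are uniformly tame, by the same argument, and they stay within $O(e^{-K^2})$ of $z(s,\cdot)$. The resulting background differs from $\pr_tz(s+\sigma/J,\cdot)H$ by $e^{-K^2}E$, with $E$ tame and $O(e^{-K^2})$. Remove this difference by \eqref{corr}. Since $K^{k/2}=V^{200}$, the total cost is at most
\[
2V^{170}K^{2-k/2}+nJe^{-K^3/4}+Je^{-3K^2/2+CK}\le V^{-10}.\qedhere
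\]
\end{proof}

\subsection{Oscillation}
On the last interval $P_{3k+2}=[t_3,T]$ the tour is almost at rest. We make it oscillate there.

\begin{lemma}\label{osc}
There is a path $h_1$, with $h'H\go h_1'H$ at cost $V^{-10}$, such that
\[
|h_1-V/2|+\tau|h_1'|\les K^5\quad\text{on }[t_3,T].
\]
Moreover $[t_3,T]$ contains intervals $Y_1<\dots<Y_{6k+6}$ with $(-1)^jh_1'\ge cK^5/\tau$ on $Y_j$. Their lengths, their mutual distances and their distances to $T$ are at least $c\tau$.
\end{lemma}

\begin{proof}
Let $J_0$ be the Bessel function. Choose $\lambda_0=\lambda_0(k)\ge1$ so that $J_0(2\sqrt{\lambda_0t})$ has at least $6k+7$ intervals of monotonicity in $[0,1]$. Let $p_*=V/2-K^5$, and let the $p_i$ form a grid of mesh $1/V$ in $|p-p_*|\le4K^5$. We solve \eqref{gour} with
\[
z_0=h,\qquad c_i=-\frac{p_i-p_*}{2\pi V},\qquad\sigma=\lambda_0/\tau,
\]
and with a switch which rises inside $P_{3k+1}$ and does not return to $0$.

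The right side of \eqref{gour} is always $O(K^5)$, and it is $O(e^{-V/4})$ where $z\ge V-1$. By continuity $|z-h|\le1$ on $P_{3k+1}$, so Lemma \ref{dip} applies. Since $|I_{3k+1}|\le\ep_0\tau$, we have $|z-h|\les\lambda_0\ep_0K^5$ at $t=t_3$. The exponential factor in $D_p$ is $1+O(\ep_0)$, and $\int\sech=\pi$. So for $t\ge t_3$ the right side equals $-(z-p_*)+O(\ep_0K^5)$, as long as $|z-p_*|\le3K^5$.

Put $X=(z-p_*)/K^5$, $\bar s=\tau s\in[0,\lambda_0]$ and $\bar t=(t-t_3)/\tau\in[0,1]$. While $|X|\le3$ we have, using (T3),
\[
\pr_{\bar s}\pr_{\bar t}X=-X+O(\ep_0),\qquad X(\bar s,0)=1+O(\ep_0),\qquad\pr_{\bar t}X(0,\bar t)=O(\ep_0).
\]
Without the errors, the solution is $X_0=J_0(2\sqrt{\bar s\bar t})$, and $|X_0|\le1$. Integrating in both variables and applying Gronwall's lemma gives $X-X_0=O(\ep_0)$. For small $\ep_0$ this keeps $|X|\le3$ on the whole rectangle. Integrating in $\bar s$ alone then gives $\pr_{\bar t}(X-X_0)=O(\ep_0)$. Thus $h_1=z(\sigma,\cdot)$ has the stated properties.
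\end{proof}

\subsection{Large vorticity}
A pure strain has no vorticity. We now create vorticity by letting the two waves of a pair turn at different times, so that $M$ amplifies them differently.

\begin{lemma}\label{vort}
There are a background $B$ and a time $t_b\in Y_2$ with $\curl B(t_b)\ge K$ and $h_1'H\go B\go h_1'H$, each at cost $V^{-10}$.
\end{lemma}

\begin{proof}
On $Y_2$ the speed $h_1'$ is comparable to $v_0=K^5/\tau$. Let $t_a$ be the midpoint of $Y_2$ and $p=h_1(t_a)$. Define $t_-,t_b\in Y_2$ by $h_1(t_-)=p-3K^4$ and $h_1(t_b)=p+K^4$. On $[t_-,t_b]$ put $\nu=\min(1,e^{(h_1-p)/2})$. Let
\[
\Omega=v_0/K,\qquad J=\lceil\Omega e^{K^2}\rceil,\qquad\delta=\Omega/J .
\]
We construct $\eta_1,\dots,\eta_{2J}$ in order, so that $\eta_j$ is carried by $A_{j-1}$, where
\[
A_j=h_1'H+\delta\sum_{i\le j}(-1)^{i-1}\NN_{\eta_i}\qquad(t\ge t_1).
\]
For $t\le t_-$ each $\eta_j$ will equal $\eta^p$, defined by \eqref{etap} with $z=h_1$. Its slope $r_j$, the ratio of its second component to its first, will satisfy $|r_j|\le\nu$ on $[t_-,t_a]$.

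Given $\eta_i$ for $i<j$, let $\eta$ solve $\eta'=-A_{j-1}^T\eta$ on $[t_-,T]$. Prescribe its slope $r$ by $r(t_a)=1$ if $j$ is odd, and by $r(t_b)=1$ if $j$ is even. On $[t_-,t_b]$,
\[
r'=h_1'r+\delta\sum_{i<j}(-1)^{i-1}a_{\eta_i}\frac{(r-r_i)^2}{1+r_i^2}=h_1'r+O\big(\Omega(r^2+\nu^2)\big).
\]
Hence $|r|'>\frac12h_1'|r|$ whenever $\nu/2\le|r|\le\nu$. This has three consequences.
\begin{enumerate}
\item[(a)] For both parities, $|r|\le\nu$ on $[t_-,t_a]$.
\item[(b)] For odd $j$, $|r|\ge1$ on $[t_a,t_b]$, the value $\infty$ being allowed.
\item[(c)] For even $j$, $|r|\le\frac12$ on the part of $[t_a,t_b]$ where $h_1\le p+K^4-2$.
\end{enumerate}
Normalize $\eta$ to have the same first component as $\eta^p$ at $t_-$. On the part of $[t_-,t_a]$ where $h_1\le p-2K^4$, all slopes are at most $e^{-K^4}$. So there $\eta-\eta^p=O(e^{-K^4/2}|\eta^p|)$. We define $\eta_j$ by passing from $\eta^p$ to $\eta$ on this part, with a cut-off. This preserves (a).

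Since $\int_{t_-}^T|A_{j-1}|\les K^5\ll V$, we have $|\eta_j|\ge e^{V/5}$. The total amplitude in $A_j$ is $O(\Omega)$, so the norms $\sup_j\|A_j\|_{C^l}$, $l=0,1,2$, are successively bounded by $e^{CK}$. Hence $\eta_j$ is carried by $A_{j-1}$, with constants independent of $j$. Let $B=A_{2J}$, extended by $h'H$ for $t\le t_1$. Applying Lemma \ref{pair} $J$ times in each direction gives the stated costs.

Finally $m(\eta)=\alpha+\beta r^2/(1+r^2)$. By (a), (b) and (c),
\[
\int_{t_1}^{t_b}\big(m(\eta_{2i-1})-m(\eta_{2i})\big)\,dt\ge\frac{cK^4-C}{v_0}.
\]
Therefore $\curl B(t_b)=\delta\sum_i(a_{\eta_{2i-1}}-a_{\eta_{2i}})(t_b)\ge c\,\Omega K^4/v_0\ge K$.
\end{proof}

\subsection{Long jumps}
Let $p$ be the value of $h_1$ at the midpoint of $Y_j$. The \emph{window} of $Y_j$ is the part of $Y_j$ where $|h_1-p|\le3K^4$. Its length is $O(\tau/K)$.

\begin{lemma}\label{jump}
Let $0\le d\le4V^{40}$. There is a smooth monotone function $\phi$, equal to $0$ before the window of $Y_j$ and to $(-1)^jd$ after it, with the following property. If a path $z_0$ agrees with $h_1$ up to the end of the window, then $z_0+\phi$ is a path and $z_0'H\go(z_0+\phi)'H$ at cost $V^{-10}$.
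\end{lemma}

\begin{proof}
We take $j$ even. The odd case is the same after changing the sign of $z-p$. Use \eqref{gour} with the single level $p$ and coefficient $1$, for $0\le s\le V^{168}$. Choose the switch supported in the window and equal to $1$ on the part of it where $|h_1-p|\le2K^4$. To simplify notation, subtract $p$ from $z$, $z_0$ and $h_1$. Write $D=z_{st}\ge0$ for the right side of \eqref{gour}.

The difference $z-z_0$ vanishes before the window, is nondecreasing in $t$, and is constant after the window. It does not depend on the choice of $z_0$. Since $D\les e^{z}$, we have $z\le h_1+1$ on the part of the window where $h_1\le-K^4$. Also $z\ge h_1$ on the whole window. So Lemma \ref{dip} applies for every $\sigma\le V^{168}$. Let $d(s)$ be the value of $z-z_0$ after the window. It is continuous and $d(0)=0$, so it suffices to prove $d(V^{168})\ge4V^{40}$.

The function $z_s=\int^tD\,dt$ is nonnegative and nondecreasing in $t$. Differentiating the formula for $D$ therefore gives
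\[
D_s=\big(-\tanh z+O(\ep_0)\big)Dz_s .
\]
Within the window, $z$ is nondecreasing in both variables. Integrating in $t$, we get
\begin{equation}\label{liou}
z_{ss}\le z_s^2\quad\text{everywhere},\qquad z_{ss}\ge\tfrac14z_s^2\quad\text{where }z\le-1 .
\end{equation}
Fix $(s,t)$, with $t$ in the window, such that $-2\le z(s,t)\le-1$. Then $-K^4\le h_1(t)\le-1$. Since $h_1'\le V$, the number $b=z_s(0,t)$ satisfies
\[
b\ge ce^{h_1(t)}/V .
\]
If $sb\le\frac12$, the first inequality in \eqref{liou} gives $z(s,t)\le h_1(t)+\log2$, and then $b\ge c/V$. So in all cases $1/b\les s+V$. The second inequality gives $z_s\ge b\,e^{(z-h_1)/4}$ on $[0,s]\times\{t\}$. Using $z$ as the variable of integration,
\[
z_t(s,t)=h_1'+\int_0^sD\,ds\les V+\frac{e^{h_1/4}}b\int_{h_1}^{-1}e^{3z/4}dz\les V+V^{1/4}b^{-3/4}\les V(1+s)^{3/4}.
\]
Thus $z(s,\cdot)$ needs a time of at least $cV^{-1}(1+s)^{-3/4}$ to cross $[-2,-1]$. During that time $D\ge c$. Hence $d'(s)\ge cV^{-1}(1+s)^{-3/4}$, and $d(V^{168})\ge cV^{41}\ge4V^{40}$.
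\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Let $\tilde V=V^{40}$ and $\tilde K=\tilde V^{1/10}$, so that $\tilde K^{1/4}=V$. Let $\tilde\tau=c\tau$, with $c<1$ the constant of Lemma \ref{osc}. Among $Y_3,\dots,Y_{6k+6}$ choose, in increasing order, $3k+2$ intervals on which $h_1$ moves
\[
\text{(up, down, up) repeated $k$ times, and then up, down.}
\]
We place a jump from Lemma \ref{jump} in each of them.

In each triple, the middle jump $\phi$ has size $4\tilde V$. By the pigeonhole principle there is $\lambda\in[\frac32\tilde V,\frac52\tilde V]$ such that $\{t:|\phi+\lambda|\le2\tilde K^2\}$ has measure $O(\tilde K^{-8})$. Give the first jump of the triple the size $\lambda$, and the third the size $4\tilde V-\lambda$. Give the last two jumps the sizes $2\tilde V$ and $\frac32\tilde V$.

Let $\tilde h$ be $h_1-V/2$ plus the sum of all the jumps. Let $\tilde t_0$ be the end of the first window, and let $\tilde T$ exceed the end of the last window by $\tilde\tau$. The windows after the first serve as the intervals $I_j$. They have length $O(\tau/K)\le\ep_0\tilde\tau$, which gives (T1). Properties (T2) and (T3) follow from the choice of sizes and from Lemma \ref{osc}, since $K^5\ll V$. Also $\|\tilde h'\|_{C^2}\le e^{CK}\le e^{\tilde K}$ and $\tilde\tau\ge\tilde K^{-1/8}$. So $\tilde h$ is a $(\tilde V,\tilde\tau)$-tour.

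Lemmas \ref{osc} and \ref{vort} give $h'H\go h_1'H\go B\go h_1'H$. We then add the jumps in reverse chronological order, so that Lemma \ref{jump} applies each time. The total cost is $O(V^{-10})$, and $t_b<\tilde t_0$ because $t_b\in Y_2$.
\end{proof}

\subsection{Conclusion}\label{end}
Take $\tau^0=\ep_0/(10k)$ and $V_0$ large. There is a $(V_0,\tau^0)$-tour $h^0$ with $T=1$ which is constant near $t=0$. For example, let it be constant on each $P_j$, and let each $I_j$ have length $K^{-7}$. By Lemma \ref{direct}, some layer $w^0$ vanishing near $t=0$ has response $(h^0)'H$.

Iterating Proposition \ref{step} gives $(V_n,\tau^n)$-tours $h^n$ on nested intervals $[t_0^n,T^n]$, with $V_{n+1}=V_n^{40}$ and $\tau^{n+1}=c\tau^n$. These intervals shrink to a point $T_*$, and $t_0^n<t_b^n<t_0^{n+1}<T_*$.

Suppose that the layer $w^n$ has response $(h^n)'H$. By Lemma \ref{nest}, insert at a small scale a layer realizing $(h^n)'H\go B^n$. The sum has response $B^n$, so its value at $(t_b^n,0)$ is $\curl B^n(t_b^n)\ge V_n^{1/10}$. At a still smaller scale, insert a layer realizing $B^n\go(h^{n+1})'H$, and call the result $w^{n+1}$. It agrees with $w^n$ for $t\le t_0^n$. If the two scales are small enough, then on $[0,T_*]$
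\begin{gather*}
\|\FF_0(w^{n+1})-\FF_0(w^n)\|_{\W\cap L^1}+\big|u[w^{n+1}](t,0)-u[w^n](t,0)\big|\le3/V_n,\\
\|w^{n+1}(t_b^n)\|_{L^\infty}\ge V_n^{1/10}-1 .
\end{gather*}

The sequence $w^n$ is eventually constant on every $[0,T]$ with $T<T_*$. Its limit $w$ belongs to $C^\infty([0,T_*);\mathcal S)$ and vanishes at $t=0$. By the first inequality, $\FF_0(w)$ extends to an element of $C([0,T_*];\W\cap L^1)$, and $x_0(t)=\int_0^tu[w](s,0)\,ds$ extends continuously to $[0,T_*]$. Put
\[
\omega(t,x)=w(t,x-x_0(t)),\qquad g(t,x)=\FF_0(w)(t,x-x_0(t)).
\]
These functions satisfy \eqref{main}. Translations act continuously on $\W\cap L^1$, so $g$ has the stated regularity. By the second inequality, $\|\omega(t_b^n)\|_{L^\infty}\to\infty$. Finally, $M\omega$ is a linear combination of the entries of $\nabla u$, so
\[
\|\omega(t)\|_{L^\infty}\les\int_0^t\big(\|\nabla u\|_{L^\infty}+\|g\|_{L^\infty}\big).
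\]
Hence $\int_0^{T_*}\|\nabla u\|_{L^\infty}=\infty$, and Theorem \ref{thm} is proved.\qed

\end{document}
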